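\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Div}{{\mathrm{Div}}}

\title[The cyclotomic Keller property and fibers in integer tilings]{A sharp threshold for the cyclotomic Keller property, and fibers in integer tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclotomic Keller property of Bruce and {\L}aba says that every nonempty vanishing sum of distinct $M$-th roots of unity has two terms whose ratio has prime order. We show that it is false in general. It holds whenever the reciprocals of the prime divisors of $M$, the smallest one omitted, add up to less than $1$, and the constant $1$ is optimal. We also reduce the Keller properties of arbitrary integer tilings to statements about cube tilings. As a consequence, if $A\oplus B=\ZZ_M$ and $M>1$ has at most $6$ distinct prime factors, then $A$ or $B$ contains a coset of a nontrivial subgroup. This statement fails for every $M$ with at least $16$ distinct prime factors.
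\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A tiling of $\ZZ$ by translates of a finite set is always periodic \cite{New}, and is therefore described by a factorization $A\oplus B=\ZZ_M$ of a cyclic group. The notation means that each element of $\ZZ_M$ equals $a+b$ for exactly one pair $(a,b)\in A\times B$. We call such factorizations \emph{integer tilings}, and we always assume that $M>1$.

There are two standard ways to test whether $A\oplus B=\ZZ_M$. The first uses the \emph{divisor set}
$$
\Div(A)=\{(a-a',M):\ a,a'\in A\},
$$
where $(m,n)$ denotes the greatest common divisor.

\begin{theorem}[Sands \cite{Sands}]\label{thm-sands}
Two sets $A,B\subset\ZZ_M$ with $|A||B|=M$ satisfy $A\oplus B=\ZZ_M$ if and only if $\Div(A)\cap\Div(B)=\{M\}$.
\end{theorem}

The second uses the \emph{mask polynomial} $A(X)=\sum_{a\in A}X^a$ and the cyclotomic polynomials $\Phi_s$. If $|A||B|=M$, then $A\oplus B=\ZZ_M$ is equivalent to
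\begin{equation}\label{e-cyclo}
\Phi_s\mid A\ \hbox{ or }\ \Phi_s\mid B\qquad\hbox{for every }s\mid M,\ s>1.
\end{equation}

Theorem \ref{thm-sands} excludes divisors, but it does not force any to occur. Bruce and {\L}aba \cite{BL} asked whether $\Div(A)\cup\Div(B)$ must contain $M/p$ for some prime $p$, and whether this already follows from the case $s=M$ of (\ref{e-cyclo}). They also considered whether $A$ or $B$ must contain a whole coset of a subgroup of prime order. Such cosets were central to the work of {\L}aba and Londner \cite{LL1,LL2,LL3} on the Coven-Meyerowitz conjecture \cite{CM}.

A proof of that conjecture has recently been posted by Prajapati \cite{Pra}, and another has been announced by C.~Li et al.\ (see \cite[Section 1]{KMMS}). The questions of \cite{BL} concern finer structure: they are nontrivial even for the tilings studied there, which satisfy the Coven-Meyerowitz conditions automatically. In this paper we answer the second question in the negative and locate the threshold at which the answer changes. We also extend the known results on the other two.

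\subsection{Keller's conjecture for cube tilings}
A \emph{cube tiling} is a set $T\subset\RR^d$ such that the cubes $t+[0,1)^d$, $t\in T$, partition $\RR^d$. A \emph{column} is a subset of $T$ of the form $t+\ZZ e_i$, where $e_1,\dots,e_d$ is the standard basis. Keller \cite{Keller} conjectured that every cube tiling has a column, and in particular has two cubes with a common facet.

The facet statement is true for $d\leq 6$ by Perron \cite{Perron}, and for $d=7$ by Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN}. It was disproved for $d\geq 10$ by Lagarias and Shor \cite{LS}, and for $d\geq 8$ by Mackey \cite{Mackey}. We will use Mackey's example, as well as the following theorem on columns.

\begin{theorem}[{\L}ysakowska and Przes{\l}awski \cite{LP}]\label{thm-LP}
If $d\leq 6$, then every cube tiling of $\RR^d$ has a column.
\end{theorem}

\subsection{Integer Keller properties}
Write $M=p_1^{n_1}\cdots p_d^{n_d}$, with primes $p_1<\dots<p_d$ and exponents $n_i\geq 1$. Let $F_i=(M/p_i)\ZZ_M$ be the subgroup of order $p_i$. A coset of one of the $F_i$ is called a \emph{fiber}. The following properties were introduced in \cite{BL}. The first two refer to a tiling $A\oplus B=\ZZ_M$, and the third to the number $M$.

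\medskip\noindent
{\bf (IKP1)} $M/p_i\in\Div(A)\cup\Div(B)$ for some $i$.

\medskip\noindent
{\bf (IKP2)} At least one of $A$ and $B$ contains a fiber.

\medskip\noindent
{\bf (CKP)} If $A\subset\ZZ_M$ is nonempty and $\Phi_M\mid A$, then $M/p_i\in\Div(A)$ for some $i$.

\medskip
Here $M/p_i\in\Div(A)$ means that some coset of $F_i$ contains two points of $A$. Thus (IKP2) implies (IKP1). By (\ref{e-cyclo}), so does (CKP).

To our knowledge, the best previous results are those of \cite{BL}.
\begin{itemize}
\item (CKP) holds if $p_j>2^{j-2}$ for all $j\geq 6$, and so in particular if $d\leq 5$ \cite[Theorem 1.3]{BL}. No counterexample to (CKP) or (IKP1) was known.
\item (IKP1) holds if $p_d$ exceeds the part of $|A|$ prime to $p_d$ and the part of $|B|$ prime to $p_d$ \cite[Theorem 1.4]{BL}.
\item (IKP2) holds if $d\leq 2$, or if $d=3$ and all $n_i\leq 2$ \cite[Theorem 1.2]{BL}. The latter case rests on \cite{LL2,LL3}.
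\item In the special case where all $n_i=2$ and $B$ is a $p_1\times\dots\times p_d$ box, (IKP2) holds for $d\leq 6$ and (IKP1) holds for $d\leq 7$, while (IKP2) can fail for $d\geq 8$ \cite[Theorems 1.6 and 1.7]{BL}.
\end{itemize}

\subsection{Results}
The quantity that governs (CKP) is
$$
\sigma(M):=\frac1{p_2}+\frac1{p_3}+\dots+\frac1{p_d}.
$$

\begin{theorem}\label{thm-positive}
If $\sigma(M)<1$, then (CKP) holds for $M$, and every tiling of $\ZZ_M$ satisfies (IKP1). This applies in particular to all $M$ with $d\leq 9$.
\end{theorem}

\begin{remark}
Theorem \ref{thm-positive} contains \cite[Theorem 1.3]{BL}, whose hypothesis gives
$$
\sigma(M)\leq \tfrac13+\tfrac15+\tfrac17+\tfrac1{11}+\sum_{j\geq 6}2^{2-j}<0.9.
$$
Exponential growth of the primes is no longer needed. For example, it is enough that $p_j\geq j^2$ for all $j\geq 2$, or that $p_2\geq d$.
\end{remark}

Our main result is that (CKP) is false, and that it fails as soon as $\sigma(M)$ is slightly larger than $1$ if the primes are large.

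\begin{theorem}\label{thm-negative}
(CKP) fails for $M$ in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is divisible by all of the $33$ primes $2,3,5,\dots,137$;
\item[(ii)] $\sigma(M)\geq 4$, or $M$ is even and $\sigma(M)\geq 2$;
\item[(iii)] for some $\epsilon>0$ we have
$$
\sum_{i:\ p_i>P(\epsilon)}\frac1{p_i}\geq 1+\epsilon,
$$
where $P(\epsilon)$ is a constant depending only on $\epsilon$.
\end{itemize}
\end{theorem}

Thus, for $p_1>P(\epsilon)$, (CKP) is true when $\sigma(M)<1$ and false when $\sigma(M)\geq 1+\epsilon$. Since the sum of the reciprocals of the primes diverges, the constant $1$ in Theorem \ref{thm-positive} cannot be increased for (CKP).

The same threshold applies to (IKP1) for \emph{multiple tilings}, that is, pairs of sets $A,B\subset\ZZ_M$ such that $\one_A*\one_B$ is a positive constant.

\begin{corollary}\label{cor-multiple}
If $\sigma(M)<1$, then every multiple tiling of $\ZZ_M$ satisfies (IKP1). If $M$ is as in Theorem \ref{thm-negative} and $p_i^{n_i-1}\geq p_d$ for all $i$, then some multiple tiling of $\ZZ_M$ does not.
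\end{corollary}

For ordinary tilings, we prove that the analogy with cube tilings is an equivalence. No assumption on the shape of $A$ or $B$ is required.

\begin{theorem}\label{thm-equiv}
Let $p_1,\dots,p_d$ be distinct primes, and let $\calL=p_1\ZZ\times\dots\times p_d\ZZ$. Consider all tilings $A\oplus B=\ZZ_M$, where $M=p_1^{n_1}\cdots p_d^{n_d}$ and $n_1,\dots,n_d\geq 1$ are arbitrary.
\begin{itemize}
\item[(i)] They all satisfy (IKP1) if and only if every $\calL$-periodic cube tiling of $\RR^d$ has elements $t,t'$ with $t-t'=me_i$ for some $i$ and some integer $m$ not divisible by $p_i$.
\item[(ii)] They all satisfy (IKP2) if and only if every $\calL$-periodic cube tiling of $\RR^d$ has a column.
\end{itemize}
\end{theorem}

This allows us to extend both the positive and the negative results on (IKP2).

\begin{theorem}\label{thm-fibers}
Let $M=p_1^{n_1}\cdots p_d^{n_d}$.
\begin{itemize}
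\item[(i)] If $d\leq 6$, then every tiling of $\ZZ_M$ satisfies (IKP2).
\item[(ii)] If $\sum_{i}\min(n_i,2)\geq 16$, then some tiling of $\ZZ_M$ does not satisfy (IKP2). This applies in particular to all $M$ with $d\geq 16$, including the square-free ones.
\end{itemize}
\end{theorem}

By (ii), or already by \cite[Theorem 1.6]{BL}, the bound $6$ in (i) cannot be raised to $8$. We do not decide whether (IKP1) holds for all ordinary tilings; see Section \ref{sec-open}.

The paper is arranged as follows. Section \ref{sec-labelings} encodes periodic cube tilings as labelings of a finite box, and builds integer tilings from these labelings. Section \ref{sec-tools} contains two cyclotomic tools: a construction of vanishing sums from coverings of groups, and a structure result for tilings that we derive from the main lemma of \cite{Pra}. That lemma is proved here in full. Theorems \ref{thm-positive}, \ref{thm-negative}, \ref{thm-equiv} and \ref{thm-fibers} are proved in Sections \ref{sec-positive}, \ref{sec-negative}, \ref{sec-equiv} and \ref{sec-fibers}, and Corollary \ref{cor-multiple} at the end of Section \ref{sec-negative}.


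\section{Correspondence between cube tilings, labelings, and integer tilings}\label{sec-labelings}

\subsection{Keller labelings}
We write $[n]=\{0,1,\dots,n-1\}$. The following encoding of cube tilings is standard in one form or another; compare \cite{CS,KP,LS}.

\begin{definition}
Let $\Omega=\Omega_1\times\dots\times\Omega_k$ be a product of finite sets, and let $w=(w_1,\dots,w_k)$ be a $k$-tuple of functions on $\Omega$. An index $i$ \emph{separates} $x,x'\in\Omega$ if
$$
x_i\neq x'_i\quad\hbox{and}\quad w_i(x)=w_i(x').
$$
We call $w$ a \emph{Keller labeling} if any two distinct points are separated by some index. A \emph{twin pair} of $w$ is a pair $x,x'$ that differ in exactly one coordinate and satisfy $w(x)=w(x')$. A \emph{column} of $w$ is a full axis-parallel line in $\Omega$ on which $w$ is constant.
\end{definition}

These notions are unchanged if the elements of $\Omega_i$ or the values of $w_i$ are renamed.

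\begin{lemma}\label{lem-cubes}
Let $\Omega=[q_1]\times\dots\times[q_k]$ and $\calL=q_1\ZZ\times\dots\times q_k\ZZ$. The formula
\begin{equation}\label{e-T}
T=\{x-w(x):\ x\in\Omega\}+\calL
\end{equation}
gives a bijection between Keller labelings $w:\Omega\to[0,1)^k$ and $\calL$-periodic cube tilings of $\RR^k$. The labeling has a column if and only if $T$ does. It has a twin pair if and only if $me_i\in T-T$ for some $i$ and some integer $m$ not divisible by $q_i$.
\end{lemma}

\begin{proof}
Let $w$ be a Keller labeling. Any two distinct points of (\ref{e-T}) differ by a nonzero integer in some coordinate, so their cubes are disjoint. In the torus $\RR^k/\calL$, which has volume $|\Omega|$, we obtain $|\Omega|$ disjoint unit cubes. Their complement is a finite union of half-open boxes and has measure zero. It is therefore empty.

Conversely, let $T$ be an $\calL$-periodic cube tiling. Each of its cubes contains exactly one point of $\ZZ^k$. Hence $T=\{x-w(x):x\in\ZZ^k\}$ for a unique function $w:\ZZ^k\to[0,1)^k$, and $w$ is $\calL$-periodic. By a theorem of Keller \cite{Keller}, any two distinct elements of a cube tiling differ by a nonzero integer in some coordinate. This says that the restriction of $w$ to $\Omega$ is a Keller labeling.

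Finally, for $m\in\ZZ$, the points $x-w(x)$ and $x'-w(x')$ differ by $me_i$ exactly when $w(x)=w(x')$ and $x-x'=me_i$. This gives the last two assertions.
\end{proof}

\begin{lemma}\label{lem-enlarge}
Let $w$ be a Keller labeling of $\Omega_1\times\dots\times\Omega_k$ with no column. Let $\phi_i:\Omega_i'\to\Omega_i$ be surjections, and let $\phi=\phi_1\times\dots\times\phi_k$. Then $w\circ\phi$ is a Keller labeling of $\Omega'_1\times\dots\times\Omega'_k$ with no column.
\end{lemma}

\begin{proof}
Let $x\neq x'$. If $\phi(x)=\phi(x')$, then every $i$ with $x_i\neq x'_i$ separates $x$ and $x'$. Otherwise, an index separating $\phi(x)$ and $\phi(x')$ also separates $x$ and $x'$. There is no column because $\phi$ maps each line onto a line.
\end{proof}

\subsection{From labelings to integer tilings}
The next lemma extends the conversion in \cite[Section 2]{BL}, which is the case $m_i=q_i$.

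\begin{lemma}\label{lem-to-integer}
Let $q_1,\dots,q_k$ be primes. For each $i$, let $m_i\geq 2$ be either a prime or a power of $q_i$, and assume that the numbers $m_iq_i$ are pairwise coprime. Let $w$ be a Keller labeling of $\Omega=[q_1]\times\dots\times[q_k]$ such that $w_i$ takes values in $[m_i]$. Put $M=\prod_i m_iq_i$, and define subsets of $\ZZ_M=\prod_i\ZZ_{m_iq_i}$ by
$$
A=\big\{(m_ix_i+w_i(x))_{i=1}^k:\ x\in\Omega\big\},\qquad B=[m_1]\times\dots\times[m_k].
$$
Then $A\oplus B=\ZZ_M$. Moreover:
\begin{itemize}
\item[(i)] if $w$ has no twin pair and each $m_i$ is a power of $q_i$, then (IKP1) fails;
\item[(ii)] if $w$ has no column, then (IKP2) fails.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a(x)$ be the point of $A$ corresponding to $x$. If $i$ separates $x$ and $x'$, then the $i$-th coordinate of $a(x)-a(x')$ is a nonzero multiple of $m_i$ in $\ZZ_{m_iq_i}$. No element of $B-B$ has such a coordinate. Hence the sets $a(x)+B$ are pairwise disjoint, and by counting they cover $\ZZ_M$.

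Every element of prime order lies in one of the factors $\ZZ_{m_iq_i}$. Suppose that $a(x)-a(x')$ is a nonzero element of the $i$-th factor. Then $x_j=x'_j$ and $w_j(x)=w_j(x')$ for all $j\neq i$, so $i$ must separate $x$ and $x'$. Thus $x,x'$ is a twin pair, and $a(x)-a(x')$ has order $q_i$. It follows that two points of $A$ in a common fiber come from a twin pair, and that a fiber contained in $A$ comes from a column.

No two points of $B$ differ by an element of order $q_i$. This proves (i). For (ii), it remains to consider a prime $m_i\neq q_i$. If $[m_i]\subset\ZZ_{m_iq_i}$ contained a coset of the subgroup of order $m_i$, it would be equal to that coset. This is impossible, since $[m_i]$ contains $0$ and $1$.
\end{proof}


\section{Cyclotomic divisibility tools}\label{sec-tools}

We identify $\ZZ_M$ with $\prod_i\ZZ_{p_i^{n_i}}$, and write $z_i$ for the residue of $z\in\ZZ_M$ modulo $p_i^{n_i}$. Then $F_i$ lies in the $i$-th factor. We set
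$$
\Lambda:=F_1\oplus\dots\oplus F_d.
$$
For a subset $S$ of a finite abelian group and a character $\chi$, we write $\chi(S)=\sum_{z\in S}\chi(z)$. Thus, for $s\mid M$, we have $\Phi_s\mid A$ if and only if $\chi(A)=0$ for one, and hence for every, character of $\ZZ_M$ of order $s$.

\subsection{Vanishing sums from coverings of groups}
The following construction is modelled on the passage from partitions of a group to perfect codes, due to Herzog and Sch\"onheim \cite{HS}. What makes it useful here is that the indices of the subgroups only have to be at least $p_i$. The order of the group need not be related to $M$.

\begin{proposition}\label{prop-cover}
Let $I\subset\{1,\dots,d\}$. Suppose that a finite abelian group $G$ is the union of subgroups $H_i$, $i\in I$, with $[G:H_i]\geq p_i$. Then there is a nonempty set $A\subset\Lambda$ such that $\Phi_M\mid A$ and $M/p_j\notin\Div(A)$ for all $j$. In particular, (CKP) fails for $M$.
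\end{proposition}

\begin{proof}
There are $[G:H_i]$ characters of $G$ that are trivial on $H_i$. Choose $p_i$ distinct ones, $\chi_{i,0},\dots,\chi_{i,p_i-1}$, with $\chi_{i,0}=1$. Define
$$
A=\Big\{\sum_{i\in I}x_i\frac{M}{p_i}:\ x_i\in[p_i],\ \ \prod_{i\in I}\chi_{i,x_i}=1\Big\}.
$$
Distinct vectors $(x_i)_{i\in I}$ give distinct elements of $\Lambda$, and $0\in A$. If two distinct points of $A$ were in the same coset of $F_j$, their vectors $x,x'$ would differ only in the $j$-th coordinate. This would give $\chi_{j,x_j}=\chi_{j,x'_j}$, contrary to our choice.

Let $\zeta$ be a primitive $M$-th root of unity. By orthogonality of characters,
$$
A(\zeta)=\frac1{|G|}\sum_{g\in G}\ \prod_{i\in I}\Big(\sum_{x=0}^{p_i-1}\chi_{i,x}(g)\,\zeta^{xM/p_i}\Big).
$$
Every $g$ belongs to some $H_i$, and for that $i$ the inner sum is $\sum_x\zeta^{xM/p_i}=0$. Hence $A(\zeta)=0$.
\end{proof}

\subsection{Uniform splitting}
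Fix a tiling $A\oplus B=\ZZ_M$ and a prime $p\mid M$, and write $M=p^nR$ with $p\nmid R$. We recall from \cite{CM} that
\begin{equation}\label{e-exactly-one}
\hbox{each of }\Phi_p,\Phi_{p^2},\dots,\Phi_{p^n}\hbox{ divides exactly one of }A\hbox{ and }B.
\end{equation}
Indeed, each divides at least one by (\ref{e-cyclo}), each takes the value $p$ at $X=1$, and $A(1)B(1)=p^nR$.

Write $\ZZ_M=\ZZ_{p^n}\times\ZZ_R$. Let $u=(1,0)$ and $H=p\ZZ_M=\langle pu\rangle\times\ZZ_R$. There are unique sets $A_s,B_t\subset H$ such that
$$
A=\bigcup_{s\in[p]}(su+A_s),\qquad B=\bigcup_{t\in[p]}(tu+B_t).
$$
The next lemma and its proof are due to Prajapati \cite[Sections 3 and 4]{Pra}. Since that paper is a recent preprint, we give the argument in our notation.

\begin{lemma}[Prajapati]\label{lem-stripes}
Assume that $\Phi_p\mid B$. Then $H$ has a partition into sets $U_0,\dots,U_{p-1}$, some possibly empty and all invariant under translation by $pu$, such that $A_s\oplus B_t=U_s$ for all $s,t\in[p]$.
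\end{lemma}

\begin{proof}
The functions $f_{st}=\one_{A_s}*\one_{B_t}$ on $H$ take values in $\{0,1\}$. Let $\chi$ be a character of $H$. For each $\xi\neq1$ with $\xi^p=\chi(pu)$, it extends to a nontrivial character of $\ZZ_M$ taking the value $\xi$ at $u$. Therefore
\begin{equation}\label{e-product}
\Big(\sum_{s\in[p]}\xi^s\chi(A_s)\Big)\Big(\sum_{t\in[p]}\xi^t\chi(B_t)\Big)=0.
\end{equation}

Let $p^k$ be the order of $\chi(pu)$. The values of $\chi$ lie in the field $K$ generated over $\QQ$ by the roots of unity of order $p^kR$. If $k\geq 1$, then $\xi$ has degree $p$ over $K$, so either all $\chi(A_s)$ vanish or all $\chi(B_t)$ vanish. If $k=0$, then the minimal polynomial of $\xi$ over $K$ is $\Phi_p$, so either all $\chi(A_s)$ are equal or all $\chi(B_t)$ are equal. By Fourier inversion, each $f_{st}$ is invariant under $pu$, and
\begin{equation}\label{e-additive}
f_{st}-f_{st'}=f_{s't}-f_{s't'}\qquad\hbox{for all }s,s',t,t'.
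\end{equation}

From now on we regard $f_{st}$ as a function on $\ZZ_R$. Let $\alpha_s,\beta_t$ be the push-forwards of $\one_{A_s},\one_{B_t}$ to $\ZZ_R$. Then $\alpha_s*\beta_t=p^{n-1}f_{st}$ and $\sum_{s,t}\alpha_s*\beta_t=p^n$. Hence, on $\ZZ_R$,
\begin{equation}\label{e-minors}
\sum_{s,t}f_{st}=p,\qquad f_{st}*f_{s't'}=f_{st'}*f_{s't}.
\end{equation}

Fix $y\in\ZZ_R$ and consider the $0$-$1$ matrix $(f_{st}(y))_{s,t}$. If some row is not constant, then by (\ref{e-additive}) some column consists of ones, and then every column is constant. Since the entries add up to $p$, the ones form either a single full row or a single full column. Thus there is a partition of $\ZZ_R$ into sets $U_0,\dots,U_{p-1},V_0,\dots,V_{p-1}$ such that $f_{st}=\one_{U_s}+\one_{V_t}$. Let $U=\bigcup_s U_s$ and $V=\bigcup_t V_t$.

The second identity in (\ref{e-minors}) now reads $(\one_{U_s}-\one_{U_{s'}})*(\one_{V_t}-\one_{V_{t'}})=0$. Summing over $s'$ and $t'$ gives $\one_U*\one_V\equiv0\pmod p$. Since $\one_V=1-\one_U$, the function $\one_U*\one_U$ is constant modulo $p$, and so is the $p$-fold convolution power of $\one_U$. That power is congruent to $\one_{pU}$ modulo $p$, because multiplication by $p$ permutes $\ZZ_R$. Hence $U=\emptyset$ or $U=\ZZ_R$.

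If $U=\emptyset$, then $|A_s||B_t|$ does not depend on $s$. All $A_s$ then have the same size, so $\Phi_p\mid A$, contradicting (\ref{e-exactly-one}). Therefore $V=\emptyset$, and the preimages of the sets $U_s$ in $H$ have the required properties.
\end{proof}

Lemma \ref{lem-stripes} concerns residues modulo $p$, whereas fibers live at the opposite scale $M/p$. We pass from one to the other by induction, using the smaller tilings that also appear in \cite[Section 5]{Pra}. Let $F$ be the subgroup of order $p$. By a \emph{$p$-plane} we mean a coset of the subgroup of order $R$, that is, a residue class modulo $p^n$.

\begin{proposition}\label{prop-splitting}
Let $A\oplus B=\ZZ_M$, where $M=p^nR$ and $p\nmid R$. If $\Phi_{p^n}\mid B$, then $(A\cap\Pi)+B$ is $F$-invariant for every $p$-plane $\Pi$.
\end{proposition}

In the terminology of \cite{LL4}, this shows that every tiling has uniform splitting parity in every direction.

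\begin{proof}
We use induction on $n$. If $n=1$, then $A\cap\Pi=su+A_s$ for some $s$. By Lemma \ref{lem-stripes}, $(A\cap\Pi)+B=U_s+F$.

Let $n\geq 2$, so that $F\subset\langle pu\rangle\subset H$. The group $H$ is cyclic of order $p^{n-1}R$, and its $p$-planes are the $p$-planes of $\ZZ_M$ that it contains. Since $\Phi_{p^n}(X)=\sum_{j\in[p]}X^{jp^{n-1}}$, the hypothesis $\Phi_{p^n}\mid B$ is equivalent to
\begin{equation}\label{e-equidistributed}
|B\cap\Pi'|=|B\cap(\Pi'+h)|\qquad\hbox{for all $p$-planes }\Pi'\hbox{ and all }h\in F.
\end{equation}
Each $B_t\subset H$ inherits (\ref{e-equidistributed}), and so does any disjoint union of these sets. The inductive hypothesis therefore applies to every tiling of $H$ whose second factor is such a set.

Write $\Pi=su+\Pi_0$ with $s\in[p]$ and $\Pi_0\subset H$. It suffices to show that $(A_s\cap\Pi_0)+B_t$ is $F$-invariant for each $t$.

Suppose first that $\Phi_p\mid B$. By Lemma \ref{lem-stripes}, the set $A^*=A_0\cup\dots\cup A_{p-1}$ satisfies $A^*\oplus B_t=H$, and
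$$
(A_s\cap\Pi_0)+B_t=\big((A^*\cap\Pi_0)+B_t\big)\cap U_s.
$$
The first set on the right is $F$-invariant by induction, and the second by the lemma.

Suppose now that $\Phi_p\mid A$. We apply Lemma \ref{lem-stripes} with $A$ and $B$ interchanged. This gives a partition of $H$ into $F$-invariant sets $V_t$ such that $A_s\oplus B_t=V_t$ for all $t$. In particular, the sets $B_t$ are pairwise disjoint, and their union $B^*$ satisfies $A_s\oplus B^*=H$. We have
$$
(A_s\cap\Pi_0)+B_t=\big((A_s\cap\Pi_0)+B^*\big)\cap V_t,
$$
and again both sets on the right are $F$-invariant.
\end{proof}


\section{Proof of Theorem \ref{thm-positive}}\label{sec-positive}

The proof is a second moment argument of the type used in Delsarte's bounds for codes \cite{Del}. Suppose that $A$ is nonempty, that $\Phi_M\mid A$, and that no fiber contains two points of $A$. We must show that $\sigma(M)\geq 1$.

The translate $A'=A+M/p_1$ is disjoint from $A$, so the function $g=\one_A-\one_{A'}$ is not zero. Let $\zeta$ be a primitive $M$-th root of unity. Then
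$$
\widehat g(k):=\sum_{z\in\ZZ_M}g(z)\zeta^{kz}=(1-\zeta^{kM/p_1})A(\zeta^k).
$$
The first factor vanishes if $p_1\mid k$, and the second if $(k,M)=1$. Hence every $k\in\ZZ_M$ with $\widehat g(k)\neq0$ is divisible by one of $p_2,\dots,p_d$.

Fix $i\geq 2$. On each coset $L$ of $F_i$, the function $g$ takes each of the values $1$ and $-1$ at most once, and is zero elsewhere. Therefore $(\sum_L g)^2\leq\sum_L g^2$. Parseval's identity on $\ZZ_M/F_i$ gives
$$
\frac1M\sum_{k:\ p_i\mid k}|\widehat g(k)|^2=\frac1{p_i}\sum_{L\in\ZZ_M/F_i}\Big(\sum_{z\in L}g(z)\Big)^2\leq\frac1{p_i}\|g\|_2^2.
$$
Summing over $i\geq 2$, we obtain
$$
\|g\|_2^2=\frac1M\sum_{k\in\ZZ_M}|\widehat g(k)|^2\leq\sigma(M)\,\|g\|_2^2,
$$
so that $\sigma(M)\geq1$.

The statement about (IKP1) follows from (\ref{e-cyclo}). Finally, if $d\leq 9$, then
$$
\sigma(M)\leq\frac13+\frac15+\frac17+\frac1{11}+\frac1{13}+\frac1{17}+\frac1{19}+\frac1{23}=0.9989\ldots<1.
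$$
This completes the proof.


\section{Proof of Theorem \ref{thm-negative}}\label{sec-negative}

\subsection{Setup}
In each case we construct a covering as in Proposition \ref{prop-cover}. We first cover a group by cosets, which can be done without overlaps, and then replace the cosets by subgroups. The first step is the greedy argument behind Kraft's inequality \cite{Kraft}.

\begin{lemma}\label{lem-kraft}
Let $K_0\supset K_1\supset\dots\supset K_m$ be subgroups of a finite abelian group, not necessarily distinct. Let $S$ be a union of cosets of $K_0$ with $|S|\leq|K_1|+\dots+|K_m|$. Then $S\subset\bigcup_{j=1}^m(g_j+K_j)$ for some $g_1,\dots,g_m$.
\end{lemma}

\begin{proof}
Choose the cosets in order. Before step $j$, the uncovered part of $S$ is a union of cosets of $K_j$. If it is nonempty, let $g_j+K_j$ be one of them, and otherwise choose $g_j$ arbitrarily. Until $S$ is exhausted, step $j$ covers $|K_j|$ new points of $S$.
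\end{proof}

For real $y\geq1$, let $y^*$ be the least power of $2$ with $y^*\geq y$. Then $y^*<2y$.

\begin{lemma}\label{lem-four}
Let $y_1,\dots,y_m\geq1$ be real numbers with $\sum_j1/y_j\geq4$. Then some finite abelian group is a union of subgroups $H_1,\dots,H_m$ such that $H_j$ has index at least $y_j$.
\end{lemma}

\begin{proof}
Let $E=\ZZ_2^n$ with $n$ large, and fix a maximal chain of subgroups of $E$. Let $K_j$ be the member of index $2y_j^*$. Since $\sum_j1/(2y_j^*)\geq1$, Lemma \ref{lem-kraft} gives $E=\bigcup_j(g_j+K_j)$. The set $H_j=K_j\cup(g_j+K_j)$ is a subgroup of index at least $y_j^*$.
\end{proof}

\subsection{Proof of (i) and (ii)}
If $\sigma(M)\geq4$, we apply Lemma \ref{lem-four} to the primes $p_i$.

Assume next that $p_1=2$ and
\begin{equation}\label{e-dyadic}
\sum_{i=2}^d\frac1{p_i^*}\geq1.
\end{equation}
By Lemma \ref{lem-kraft}, a group $E=\ZZ_2^n$ is covered by cosets $g_i+K_i$, $2\leq i\leq d$, with $[E:K_i]=p_i^*$. In $G=\ZZ_2\times E$, define
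$$
H_1=\{0\}\times E,\qquad H_i=\{(t,e):\ e-tg_i\in K_i\}\quad(2\leq i\leq d).
$$
These subgroups have indices $2$ and $p_i^*$, respectively. The first covers the elements with $t=0$, and the others cover those with $t=1$. Hence (CKP) fails.

Condition (\ref{e-dyadic}) holds if $\sigma(M)\geq2$, which completes the proof of (ii). It also holds in case (i). Indeed, grouping the odd primes $p\leq137$ by the value of $p^*$, we find that they contribute
$$
\frac14+\frac28+\frac2{16}+\frac5{32}+\frac7{64}+\frac{13}{128}+\frac2{256}=1.
$$

\subsection{Proof of (iii)}
Lemma \ref{lem-four} loses one factor of $2$ in rounding the indices, and another in passing from cosets to subgroups. We make both losses small by using two large primes in place of $2$.

We may assume that $\epsilon\leq1$. Put $\delta=\epsilon/4$, and fix distinct primes $r,s>10/\delta$. Since $\log_rs$ is irrational, there is an $L\in\NN$ such that every interval of length $\log_r(1+\delta)$ contains a number $a+b\log_rs$ with $a\in\ZZ$ and $b\in[L]$. Choose $a_0\in\NN$ with $L\leq\delta r^{a_0}$, and set
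$$
P(\epsilon)=r^{a_0}s^L.
$$
For each prime $p>P(\epsilon)$, we can then choose $b(p)\in[L]$ and an integer $a(p)$ so that
\begin{equation}\label{e-rounding}
p\leq q(p):=r^{a(p)}s^{b(p)}\leq(1+\delta)p.
\end{equation}
Necessarily $a(p)>a_0$.

Let $\calP$ be the set of prime divisors of $M$ larger than $P(\epsilon)$. All of them exceed $r$ and $s$. By adding primes one at a time, we can choose disjoint sets $\calP_r,\calP_s\subset\calP$ such that
\begin{equation}\label{e-reserve}
\frac4\ell\leq\sum_{p\in\calP_\ell}\frac1p\leq\frac5\ell\qquad\hbox{for }\ell\in\{r,s\}.
\end{equation}
Let $\calP_0=\calP\setminus(\calP_r\cup\calP_s)$. Since $5/r+5/s<\delta$, the hypothesis and (\ref{e-rounding}) give
\begin{equation}\label{e-main-mass}
\sum_{p\in\calP_0}\frac1{q(p)}\geq\frac{1+3\delta}{1+\delta}\geq1+\delta.
\end{equation}

\smallskip\noindent\emph{A covering by cosets.}
Let $V=\ZZ_r^n\times\ZZ_s^L$, where $n=\max_{p\in\calP_0}a(p)$. Let $K_{a,b}$ be the subgroup on which the first $a$ coordinates in $\ZZ_r^n$ and the first $b$ coordinates in $\ZZ_s^L$ vanish. For $p\in\calP_0$, the subgroup $K(p):=K_{a(p),b(p)}$ has index $q(p)$.

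For $b\in[L]$, let $\theta_b$ be the sum of $1/q(p)$ over the primes $p\in\calP_0$ with $b(p)=b$. The corresponding subgroups $K(p)$ form a chain inside $K_{a_0,0}$, and their orders add up to $\theta_b|V|$. By Lemma \ref{lem-kraft}, one coset of each suffices to cover any prescribed union of at most $\lfloor r^{a_0}\theta_b\rfloor$ cosets of $K_{a_0,0}$. By (\ref{e-main-mass}),
$$
\sum_{b\in[L]}\lfloor r^{a_0}\theta_b\rfloor\geq(1+\delta)r^{a_0}-L\geq r^{a_0}=[V:K_{a_0,0}].
$$
We can therefore distribute the cosets of $K_{a_0,0}$ among the values of $b$, and obtain
\begin{equation}\label{e-coset-cover}
V=\bigcup_{p\in\calP_0}(g_p+K(p)).
\end{equation}

\smallskip\noindent\emph{A covering by subgroups.}
Let $\ell\in\{r,s\}$. By (\ref{e-reserve}), Lemma \ref{lem-four} applies to the numbers $p/\ell$ with $p\in\calP_\ell$. It provides a group $E_\ell=\bigcup_{p\in\calP_\ell}J_p$, where $J_p$ is a subgroup of index at least $p/\ell$. Let
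$$
G=\ZZ_{rs}\times V\times E_r\times E_s.
$$
Noting that $V$ is a $\ZZ_{rs}$-module, we define subgroups of $G$ by
\begin{align*}
H_p&=\{(t,v,e_r,e_s):\ v-tg_p\in K(p)\} &&\hbox{for }p\in\calP_0,\\
H_p&=\{(t,v,e_r,e_s):\ \ell\mid t,\ e_\ell\in J_p\} &&\hbox{for }p\in\calP_\ell,\ \ell\in\{r,s\}.
\end{align*}
Their indices are $q(p)$ and $\ell\,[E_\ell:J_p]$, respectively. In both cases $[G:H_p]\geq p$.

Let $(t,v,e_r,e_s)\in G$. If $t$ is a unit of $\ZZ_{rs}$, then applying (\ref{e-coset-cover}) to $t^{-1}v$ shows that this element lies in $H_p$ for some $p\in\calP_0$. Otherwise $\ell\mid t$ for some $\ell\in\{r,s\}$, and the element lies in $H_p$ for some $p\in\calP_\ell$. Hence $G=\bigcup_{p\in\calP}H_p$, and Proposition \ref{prop-cover} completes the proof of Theorem \ref{thm-negative}.

\subsection{Proof of Corollary \ref{cor-multiple}}
A pair of nonempty sets is a multiple tiling if and only if $\chi(A)\chi(B)=0$ for every nontrivial character $\chi$. In particular, $\Phi_M$ then divides $A$ or $B$, and the first statement follows from Theorem \ref{thm-positive}.

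For the second statement, let $A_0\subset\Lambda$ be the counterexample to (CKP) constructed above, and let $m_i=p_i^{n_i-1}$. With indices taken modulo $d$, define subsets of $\prod_i\ZZ_{p_i^{n_i}}$ by
$$
B=[m_1]\times\dots\times[m_d],\qquad
C=\big\{(m_ix_i+x_{i-1})_{i=1}^d:\ x_i\in[p_i]\big\},\qquad A=A_0+C.
$$
The set $B$ meets each coset of $\Lambda$ exactly once. Since $x_{i-1}<p_d\leq m_i$, distinct vectors $x$ give points of $C$ in distinct cosets of $\Lambda$. Thus $A$ is a union of translates of $A_0$ lying in distinct cosets of $\Lambda$. It follows that no fiber contains two points of $A$ or two points of $B$, and that $\chi(A)=\chi(A_0)\chi(C)$.

Let $\chi=(\chi_1,\dots,\chi_d)$ be a nontrivial character. If every $\chi_i$ is nontrivial on $F_i$, then $\chi$ has order $M$ and $\chi(A_0)=0$. If some $\chi_i\neq1$ is trivial on $F_i$, then $\chi(B)=0$. In the remaining case, each $\chi_i$ is either trivial or nontrivial on $F_i$, and both kinds occur. Hence there is an $i$ such that $\chi_i$ is nontrivial on $F_i$ and $\chi_{i+1}=1$. The $i$-th factor of
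$$
\chi(C)=\prod_{j=1}^d\ \sum_{x\in[p_j]}\chi_j(m_jx)\,\chi_{j+1}(x)
$$
then vanishes. Therefore $A,B$ is a multiple tiling.


\section{Proof of Theorem \ref{thm-equiv}}\label{sec-equiv}

Let $A\oplus B=\ZZ_M$. For $z\in\ZZ_M$, write $z=a(z)+b(z)$ with $a(z)\in A$ and $b(z)\in B$. We view $\Lambda$ as the product $F_1\times\dots\times F_d$, and define for $z\in\Lambda$
\begin{equation}\label{e-label}
w_i(z)=\begin{cases}
a(z)_i&\hbox{if }\Phi_{p_i^{n_i}}\mid B,\\
b(z)_i&\hbox{if }\Phi_{p_i^{n_i}}\mid A.
\end{cases}
\end{equation}
By (\ref{e-exactly-one}), exactly one of the two cases applies. The definition is symmetric in $A$ and $B$.

\begin{proposition}\label{prop-labeling}
For every tiling $A\oplus B=\ZZ_M$, formula (\ref{e-label}) defines a Keller labeling of $\Lambda$. If it has a twin pair, then the tiling satisfies (IKP1). If it has a column, then the tiling satisfies (IKP2).
\end{proposition}

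\begin{proof}
Suppose that the first statement is false. Among all tilings of $\ZZ_M$ and all pairs of distinct points $z,z'\in\Lambda$ that no index separates, choose a tiling and a pair for which $z$ and $z'$ differ in as few coordinates as possible. Write $z=a+b$ and $z'=a'+b'$, with $a,a'\in A$ and $b,b'\in B$.

Since $z\neq z'$, Theorem \ref{thm-sands} gives $(a-a',M)\neq(b-b',M)$. Hence, for some $i$, the elements $a_i-a'_i$ and $b_i-b'_i$ have different orders in $\ZZ_{p_i^{n_i}}$. The order of their sum $z_i-z'_i$ is then the larger of the two orders. It is also at most $p_i$, because $z,z'\in\Lambda$. Therefore one of the two elements is zero, and $z_i\neq z_i'$.

By symmetry, we may assume that $\Phi_{p_i^{n_i}}\mid B$. Since $i$ does not separate $z$ and $z'$, we have $a_i\neq a'_i$. Let $h\in F_i$ be the element with $h_i=z_i-z'_i$, and let
$$
A'=\{c\in A:\ c_i=a'_i\},\qquad \widetilde A=(A\setminus A')\cup(A'+h).
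$$
By Proposition \ref{prop-splitting}, $A'+h+B=A'+B$. Hence the union defining $\widetilde A$ is disjoint, and $\widetilde A\oplus B=\ZZ_M$. Since $B$ has not changed, the same case of (\ref{e-label}) applies to each index as before.

We have $a\in A\setminus A'$ and $a'+h\in A'+h$, so these are distinct elements of $\widetilde A$. Consequently,
$$
z=a+b\qquad\hbox{and}\qquad z'+h=(a'+h)+b'
$$
are distinct points of $\Lambda$, and these are their representations in the new tiling. They agree in the $i$-th coordinate. For $j\neq i$, their $j$-th coordinates and their new labels $w_j$ are the same as those of $z$ and $z'$ in the old tiling. Thus no index separates them, and they differ in fewer coordinates than $z$ and $z'$ do. This contradiction proves the first statement.

Now let $z,z'$ be a twin pair differing in the $i$-th coordinate, and assume again by symmetry that $\Phi_{p_i^{n_i}}\mid B$. For $j\neq i$, the equalities $z_j=z'_j$ and $w_j(z)=w_j(z')$ give $a(z)_j=a(z')_j$ in either case of (\ref{e-label}). For $j=i$, the same holds by the definition of $w_i$. Hence $a(z)=a(z')$, and $b(z)-b(z')=z-z'$ has order $p_i$. This is (IKP1).

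If $z+F_i$ is a column, the same argument shows that $a(\cdot)$ is constant on it. Then $b(z)+F_i\subset B$, which is (IKP2).
\end{proof}

We can now prove Theorem \ref{thm-equiv}. By Lemma \ref{lem-cubes}, the condition on cube tilings in (i) says that every Keller labeling of $[p_1]\times\dots\times[p_d]$ has a twin pair. The condition in (ii) says that every such labeling has a column. Since $|F_i|=p_i$, Proposition \ref{prop-labeling} shows that these conditions imply (IKP1) and (IKP2), respectively, for all exponents $n_i$.

Conversely, suppose that some Keller labeling $w$ of $[p_1]\times\dots\times[p_d]$ has no twin pair, or has no column. Choose $n_i\geq2$ so large that $w_i$ takes at most $m_i=p_i^{n_i-1}$ values, and rename these values so that they lie in $[m_i]$. Lemma \ref{lem-to-integer} then gives a tiling of $\ZZ_M$ that fails (IKP1) or (IKP2), respectively.


\section{Proof of Theorem \ref{thm-fibers}}\label{sec-fibers}

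Part (i) follows from Theorems \ref{thm-LP} and \ref{thm-equiv}(ii). For part (ii), we need to pass from a period to its multiples.

\begin{lemma}\label{lem-multiples}
If some tiling of $\ZZ_N$ fails (IKP2), where $N>1$ and $N\mid M$, then so does some tiling of $\ZZ_M$.
\end{lemma}

\begin{proof}
We may assume that $M=pN$ with $p$ prime. Let $H\subset\ZZ_M$ be the subgroup of order $N$, and let $A\oplus B=H$, where neither set contains a fiber. Then $B\neq H$, so $A$ has two distinct elements $a,a'$. For any set $S$ of representatives of the cosets of $H$, we have $A\oplus(B+S)=\ZZ_M$. A fiber lying in a single coset of $H$ is contained in neither factor.

If $p\mid N$, then every fiber lies in a single coset of $H$, and we are done. If $p\nmid N$, write $\ZZ_M=H\times\ZZ_p$, and choose $S$ to contain $(a,0)$ and $(a',1)$. Since $a+B$ and $a'+B$ are disjoint, $B+S$ contains no coset of $\{0\}\times\ZZ_p$. Neither does $A$, since $A\subset H$.
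\end{proof}

Mackey \cite{Mackey} constructed $256$ vectors in $\{0,1,2,3\}^8$ such that any two of them differ in at least two coordinates, and differ by exactly $2$ in some coordinate. Write each vector as $2x+w$ with $x,w\in\{0,1\}^8$. By the second property, each $x$ occurs exactly once, and $x\mapsto w$ is a Keller labeling of $\{0,1\}^8$. By the first, this labeling has no column.

If $\sum_i\min(n_i,2)\geq16$, then $M$ has eight pairwise coprime divisors $m_1q_1,\dots,m_8q_8$, where $m_j$ and $q_j$ are primes, possibly equal. To find them, take $p_i^2$ whenever $n_i\geq2$, and group the remaining primes in pairs. By Lemma \ref{lem-enlarge}, the box $[q_1]\times\dots\times[q_8]$ has a Keller labeling with values in $\{0,1\}^8$ and no column. Lemma \ref{lem-to-integer}(ii) gives a tiling of period $N=\prod_jm_jq_j$ that fails (IKP2). Since $N\mid M$, Lemma \ref{lem-multiples} completes the proof.


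\section{The remaining cases of the integer Keller properties}\label{sec-open}

We have not been able to decide whether (IKP1) holds for all tilings with $\sigma(M)\geq1$. By Theorem \ref{thm-equiv} and Lemma \ref{lem-cubes}, the general question is equivalent to the following one, which is a finite problem for each choice of primes.

\begin{quote}
If $p_1,\dots,p_d$ are distinct primes, does every Keller labeling of $[p_1]\times\dots\times[p_d]$ have a twin pair?
\end{quote}

Corollary \ref{cor-multiple} shows that (IKP1) does not follow from the relations (\ref{e-cyclo}), even when all of them are used together. A proof would also have to use the condition $|A||B|=M$.

For (IKP2) with unrestricted exponents, the only undecided number of primes is $d=7$. By Theorem \ref{thm-equiv} and Lemmas \ref{lem-cubes} and \ref{lem-enlarge}, (IKP2) holds for all tilings with $d=7$ if and only if, for every $q\in\NN$, every $q\ZZ^7$-periodic cube tiling of $\RR^7$ has a column. This is the periodic case of Keller's column conjecture in dimension $7$, which as far as we know is open.

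Finally, Theorems \ref{thm-positive} and \ref{thm-negative}(i) show that the least $d$ for which (CKP) can fail satisfies $10\leq d\leq33$. We do not know its exact value.


\end{document}
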